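\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\MI}{\mathrm{MI}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Uu}{\mathcal{U}_{\mathrm{user}}}
\newcommand{\Ub}{\mathcal{U}_{\mathrm{buyer}}}

\title{On Three-Layer Data Markets with Arbitrary Privacy Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Platforms that observe the same user hold overlapping data, and this overlap is thought to force down the prices they can charge a data buyer. We show that it need not. We study a market with a user, competing platforms, and a buyer, in which the data have many independent coordinates and each platform may release any randomized function of what it observes. By hashing their own data, and without exchanging data or keys, platforms can make substitutable signals additive or complementary while preserving their joint value. In the Gaussian market of Fallah, Jordan, Makhdoumi and Malekian, this yields an equilibrium in which every platform earns its monopoly profit. Moreover, no equilibrium, pure or mixed, leaves a surplus to the buyer and none to the user, which is the outcome predicted when platforms can only add noise. When information is measured by mutual information, \emph{every} equilibrium gives the monopoly outcome, even with heterogeneous, privately informed users. These results hold when users care enough about privacy. When they care little, platforms can sell all their information and extract its full value, for generic finite data and any finite decision problem. Finally, noise mandates followed by hashing attain the first-best user utility, while noise alone can attain an arbitrarily small fraction of it. All equilibrium statements hold up to an arbitrarily small error.
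\end{abstract}

\section{Introduction}

A retailer, a payment network and a streaming service learn many of the same things about a common customer. An advertiser who has bought the records of two of them will pay little for those of the third. Much of the economics of data rests on this observation: correlated data are substitutes, and substitutes sell for less than they are jointly worth \citep{acemoglu,bergemann}.

\citet{fjmm}, henceforth FJMM, develop its consequences in a market with three layers. Platforms commit to a level of Gaussian noise, a user decides which platforms to join, and the platforms sell her noisy data to a buyer. When the user cares enough about privacy, she obtains zero utility, while the buyer obtains a positive surplus as soon as two platforms are active. Competition therefore serves the buyer and does nothing for the user.

Adding noise is only one way to process a dataset, however. A seller who loses revenue to overlap has a reason to look for a format that does not overlap. This paper asks how much competition remains when platforms may choose any format, and what a regulator can then achieve.

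\subsection{Our model and main results}

We keep the players, payoffs and timing of FJMM and make two changes. The user's data consist of many independent coordinates, such as attributes or periods. Each platform may commit to any randomized mechanism acting on blocks of its own observations. Platforms share no data, keys or randomness, and they cannot contract with each other.

An example shows what this freedom allows. Two platforms hold the same $n$ random bits, and the buyer wants to guess each bit. If both sell the bits, the price is zero. Suppose instead that each sells $0.6n$ random parity checks. Either list alone says almost nothing about any single bit, but the two together determine all the bits. Perfect substitutes have become perfect complements.

Theorem~\ref{thm:shape} extends this to noisy data and makes it adjustable. If $s$ conditionally independent samples are worth $f(s)$, their holders can make them worth $\Lambda(s)f(s)$, for any nondecreasing $\Lambda$ with values in $[0,1]$. In particular, they can replace diminishing returns by constant returns without losing any joint value.

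\paragraph*{Equilibrium characterization and insights:} We prove three results about the market.

First, consider the Gaussian model and the variance measure of FJMM, with a user who cares enough about privacy. There is an equilibrium in which each platform earns what it would earn with no rivals, and the user and the buyer get nothing. No strategy profile gives any platform more. Conversely, in \emph{every} equilibrium, the buyer's utility vanishes if the user's does (Theorem~\ref{thm:gauss}). Thus competition cannot help the buyer unless it also helps the user, and the division of surplus found by FJMM depends on the restriction to additive noise.

Second, when information is measured by mutual information, the equilibrium outcome is unique (Theorem~\ref{thm:unique}). We allow general conditionally independent data, and users with private, affiliated preferences. Provided each platform has enough information of its own, competing platforms behave as unrelated monopolists. Entry, participation, profits and the utility of every type of user are those of monopoly, and the buyer gets nothing.

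Third, we drop all parametric assumptions in the case where the user joins every platform. For a generic finite distribution of data and any decision problem that we consider, there is an equilibrium in which all the information is sold and the buyer pays its full value (Theorem~\ref{thm:general}).

\paragraph*{Regulation and policy design:} The buyer's surplus corresponds to privacy that the user gives up without financing any service. A regulator can therefore put the platforms' ability to remove it to use. We bound the user's utility under any regulation in which platforms finance themselves from services and data sales. Platform-specific noise mandates attain this bound if platforms may encode the noisy data (Theorem~\ref{thm:reg}). If they may only add noise, the best mandate can deliver an arbitrarily small fraction of the bound (Proposition~\ref{prop:noise}).

\subsection{Related literature}

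The closest paper is FJMM, whose game is the restriction of ours to coordinatewise Gaussian noise. Our results do not contradict their theorems about that game. \citet{acemoglu} and \citet{bergemann} study how correlation lowers the price of data bought from users. \citet{borgers} and \citet{chen} ask when given signals are substitutes or complements. Here the sellers choose which they will be.

Several papers describe other ways in which data sellers escape competition. In \citet{ichihashi}, intermediaries acquire disjoint pieces of data, and the monopoly outcome can arise in equilibrium. In \citet{gu}, brokers with subadditive datasets merge them and sell jointly. In \citet{dasaratha}, sellers of prediction models differentiate, for instance by omitting covariates. Our platforms do not pool their data. Nor is the construction a partition: assigning each coordinate to one platform would discard every other platform's observation of it. The same tools also give us unilateral deviations, and hence statements about all equilibria. For the pricing stage we rely on \citet{bnp}. The deviation behind Theorem~\ref{thm:gauss} acts like an exclusive contract \citep{bernheim}, and mutual information is used to measure privacy by, among others, \citet{eilat}.

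The coding tools are classical. Separate compression of correlated sources is due to \citet{slepian}, with the proof by random binning due to \citet{cover}. That short hashes are nearly independent of side information is the principle of privacy amplification \citep{bennett}; the version for several sources is in \citet{yassaee}. \citet{pradhan} bin exchangeable descriptions so that any $k$ of them can be decoded, and our threshold codes resemble both their construction and secret sharing \citep{shamir}. To our knowledge, the consequences of these tools for competition among data sellers have not been studied.

Section~\ref{sec:model} presents the model and the coding results, and Section~\ref{sec:prelim} defines equilibrium. Sections~\ref{sec:gauss}--\ref{sec:general} contain the three equilibrium theorems. Section~\ref{sec:reg} studies regulation, and Section~\ref{sec:conc} concludes. Proofs are in the appendix.

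\section{Model}\label{sec:model}

There are a user, a buyer, and platforms $i\in[K]=\{1,\dots,K\}$. Let $(Z,X_1,\dots,X_K)$ be random variables with values in standard Borel spaces. The buyer wants to learn $Z$, and platform $i$ observes $X_i$ if the user joins it. The user's data are an infinite sequence of independent copies of this vector, called \emph{coordinates}. We write $X_i^n$ for the first $n$ observations of platform $i$ and $Z_\nu$ for the $\nu$th copy of $Z$. For a vector $r$, we write $r(S)=\sum_{i\in S}r_i$. Entropy $H$ and mutual information $\MI$ are in nats.

\begin{definition}[Mechanism]
A mechanism of platform $i$ is a block length $n_i$ and a randomized map from $n_i$ observations to a message in a standard Borel space. It is applied to consecutive blocks, with randomness that is independent across blocks and platforms.
\end{definition}

Given the mechanisms, let $n$ be a common multiple of their block lengths. Let $Y_S$ denote the messages of the platforms in $S$ on the first $n$ coordinates. The game has four stages.
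\begin{enumerate}
\item Platforms simultaneously decide whether to enter, and the entrants $E$ publicly commit to mechanisms.
\item The user joins a set $S\subseteq E$.
\item The platforms in $S$ simultaneously post prices $p_i\ge0$ for their messages.
\item The buyer chooses which messages to buy.
\end{enumerate}

\subsection{Utility functions}

On each coordinate the buyer faces a \emph{decision problem}. This is either estimation of a square-integrable real $Z$ under squared error, or a choice among finitely many actions under a bounded loss. Let $V(Z;Y)$ be the reduction in minimal expected loss from observing $Y$. The \emph{revealed information} of a set of platforms is
\begin{equation}\label{eq:info}
\cI(S)=\frac1n\sum_{\nu=1}^n V(Z_\nu;Y_S).
\end{equation}
It is nondecreasing in $S$ and does not depend on the choice of $n$. We write $\Delta_i(T)=\cI(T\cup\{i\})-\cI(T)$.

If the user joins $S$ and the buyer buys from all of $S$, the utilities are those of FJMM:
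\[
\Uu=\frac{|S|}2-\alpha\,\cI(S),\qquad
\cU_i=\Bigl(\frac12+p_i\Bigr)\one\{i\in S\}-c_i\one\{i\in E\},\qquad
\Ub=\beta\,\cI(S)-p(S).
\]
Here $\alpha,\beta>0$ and $c_i\ge0$. A message that is not bought reveals nothing and earns no payment. We put
\[
v=\frac1{2\alpha},
\]
the amount of information the user is willing to give up for one service.

In the \emph{Gaussian market}, $Z\sim\mathcal N(0,1)$, $X_i=Z+\mathcal N(0,1/q_i)$ with independent noises, and the loss is squared error. Signals of total precision $Q$ are then worth $Q/(1+Q)$. This is the information structure of FJMM under their Assumption~1, with $q_i=\gamma_i^2/(2-\gamma_i^2)$ in their notation.

\subsection{Revealed Information Properties}

Let $U^n$ be a sequence over a finite alphabet. Its \emph{hash of rate $R>0$} is the message $(h,h(U^n))$, where $h$ is a uniformly random function into $\{1,\dots,\lceil e^{nR}\rceil\}$. The next lemma is standard \citep{slepian,cover,yassaee}. We prove it in the form that we need.

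\begin{lemma}[hashing]\label{lem:hash}
Take $n$ independent copies of $(Z,W,U_1,\dots,U_m)$, where each $U_j$ takes finitely many values. Let $(h_j,B_j)$ be a hash of $U_j^n$ of rate $R_j$, with the $h_j$ independent. The following hold as $n\to\infty$.
\begin{enumerate}
\item[(a)] Suppose $R(T)>H(U_T\mid U_{[m]\setminus T},W)$ for all nonempty $T\subseteq[m]$. Then $U_1^n,\dots,U_m^n$ can be recovered from the hashes and $W^n$ with probability tending to one.
\item[(b)] Suppose $R(T)<H(U_T\mid W)$ for all nonempty $T\subseteq[m]$. Then replacing $B=(B_j)_j$ by an independent uniform vector changes the law of $(Z_\nu,W^n,h,B)$ by $o(1)$ in total variation, uniformly in $\nu\le n$.
\end{enumerate}
\end{lemma}

Suppose now that $X_i$ consists of $m_i$ samples, and that all $m=m([K])$ samples are i.i.d.\ conditional on $Z$. Let $f(s)$ be the value of $s$ samples.

\begin{theorem}\label{thm:shape}
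For every nondecreasing $\Lambda:\{0,\dots,m\}\to[0,1]$ and every $\eps>0$, there are mechanisms such that
\[
\bigl|\cI(S)-\Lambda(m(S))\,f(m(S))\bigr|\le\eps\qquad\text{for all }S\subseteq[K].
\]
\end{theorem}

The intuition is that correlation makes the entropy per sample fall as samples are added. Hashes of a suitable common rate are therefore long enough to decode any $k$ or more samples, and too short to be useful for fewer than $k$. Using different thresholds $k$ on different coordinates produces $\Lambda$. The correlation that makes the data substitutes is also what lets the platforms undo the substitution.

\begin{corollary}[additivity]\label{cor:add}
In the Gaussian market, let $r\in\mathbb R_+^K$ satisfy $\bar r:=r([K])<1$ and $r_i\le q_i(1-\bar r)$ for all $i$. For every $\eps>0$ there are mechanisms with $|\cI(S)-r(S)|\le\eps$ for all $S$. Platform $i$'s mechanism begins by adding noise that lowers its precision to $r_i/(1-\bar r)$.
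\end{corollary}

With $r_i=q_i/(1+q([K]))$, the messages are additive and are jointly worth as much as all the raw data. Dividing the coordinates among the platforms would also give additivity, but the joint value would then be at most that of the best single platform.

\section{Preliminary Equilibrium Characterization}\label{sec:prelim}

\paragraph*{Price equilibrium:} We restrict attention to pure equilibria of the pricing stage in which the buyer, who breaks ties toward buying, purchases every message on offer. \citet[Section~3]{bnp} show that, for any nondecreasing $\cI$, their price vectors are exactly the coordinatewise maximal elements of
\begin{equation}\label{eq:poly}
\bigl\{p\in\mathbb R_+^S:\ p(T)\le\beta\,(\cI(S)-\cI(S\setminus T))\text{ for all }T\subseteq S\bigr\}.
\end{equation}
We call these \emph{price equilibria}. Every point of \eqref{eq:poly} lies below one.

\paragraph*{User equilibrium:} The user joins a set that maximizes $|S|v-\cI(S)$.

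\paragraph*{Platform equilibrium:} A \emph{continuation rule} selects a user equilibrium and price equilibria after every first-stage profile. An \emph{$\eps$-equilibrium} is a first-stage profile, pure or mixed, together with a continuation rule under which no platform can gain more than $\eps$ by deviating. Mixed profiles are subject only to measurability of the outcome. The tolerance $\eps$ accommodates the errors of finite block lengths. The later stages are played exactly.

\begin{lemma}\label{lem:price}
Under any continuation rule, each $i\in S$ is paid
\[
\beta\min_{T\subseteq S\setminus\{i\}}\Delta_i(T)\ \le\ p_i\ \le\ \beta\,\Delta_i(S\setminus\{i\})\ \le\ \beta v .
\]
If $\cI$ is submodular, then $p_i=\beta\,\Delta_i(S\setminus\{i\})$.
\end{lemma}

Thus no profile gives platform $i$ more than its \emph{monopoly profit}
\[
\pi_i^*=\Bigl(\frac12+\beta v-c_i\Bigr)^+ .
\]
This is what it earns alone in the market when its data are worth at least $v$. Payments and revealed information cancel in the following sum, so expected utilities always satisfy
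\begin{equation}\label{eq:account}
\Ub+\frac\beta\alpha\,\Uu+\sum_i\cU_i
=\Ex\Bigl[|S|\Bigl(\frac12+\beta v\Bigr)-c(E)\Bigr]\le\sum_i\pi_i^* .
\end{equation}

\section{Equilibrium Characterization in the Gaussian Market}\label{sec:gauss}

\begin{theorem}\label{thm:gauss}
Consider the Gaussian market and let $\eps>0$.
\begin{enumerate}
\item[(a)] Suppose $q_i(2\alpha-K)\ge1$ for all $i$. There is a pure profile that is an $\eps$-equilibrium under every continuation rule, and in which
\[
\cU_i\ge\pi_i^*-\eps\ \text{ for all }i,\qquad \Uu\le\eps,\qquad \Ub\le\eps .
\]
\item[(b)] Suppose $2\alpha>K$ and $q_i(2\alpha-K)(2\alpha-K+1)\ge2\alpha$ for all $i$. Every pure $\eps$-equilibrium satisfies
\[
\Ub\le(K-1)\frac\beta\alpha\,\Uu+K\eps .
\]
Every mixed $\eps$-equilibrium satisfies $\Ub\le C\sqrt{\Uu}+K\eps$, where $C=2K\sqrt{\beta(1/2+\beta v)/\alpha}$.
\item[(c)] Suppose $c_i\le1/2$ for all $i$. For every $\alpha>0$ there is a pure profile that is an $\eps$-equilibrium under every continuation rule, in which the user joins all platforms and $\Ub\le\eps$.
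\end{enumerate}
\end{theorem}

When the precisions are bounded away from zero, the conditions of (a) and (b) hold for $\alpha\ge K/2+O(\sqrt K)$. They put no restriction on $\beta$ or on costs. For comparison, the main theorem of FJMM takes $\alpha\ge(K+1)^2/8$.

In part (a), the platforms use Corollary~\ref{cor:add} to make each service cost the user just under $v$, whichever others she takes. Each platform then comes within $\eps$ of the highest payoff it can get in the game, so no coalition of platforms can gain more than $\eps$ per member.

Part (b) rests on the following deviation. A platform sells a fraction of its data in the clear, and hashes the rest at a rate just below its entropy. The hash is useless alone, but any informative message from a rival unlocks it. A user who joins this platform thus loses much more privacy if she also joins another. The platform has in effect written an exclusive contract, enforced by the user's own concern for privacy. If she was getting nothing, she accepts this contract on almost any terms, and the platform earns $\pi_i^*$. Every platform can do this, so \eqref{eq:account} leaves nothing for the buyer.

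\section{Equilibrium Characterization with Heterogeneous Users}\label{sec:hetero}

Theorem~\ref{thm:gauss} does not assert that the equilibrium outcome is unique. We now obtain uniqueness under another standard measure of information. In this section only, \eqref{eq:info} is replaced by
\[
\cI(S)=\frac1n\,\MI(Z^n;Y_S),
\]
the value of the messages for predicting the whole sequence under logarithmic loss. The $X_i$ are conditionally independent given $Z$, with $\MI(Z;X_i)<\infty$, and are otherwise arbitrary. This change alone does not remove the buyer's surplus, since informative Gaussian signals remain strict substitutes.

The user now has a private type $w\in(0,\infty)^K$, and her utility, in units of information, is $w(S)-\cI(S)$. Platforms know only the distribution $\mu$ of $w$.

\begin{assumption}\label{ass:aff}
The distribution $\mu$ has finite support and is affiliated: $\mu(w)\mu(w')\le\mu(w\vee w')\mu(w\wedge w')$ for all $w,w'$.
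\end{assumption}

This includes the single user of FJMM, any finite distribution of the privacy weight $\alpha$, and independent tastes for the different services. A platform that is alone in the market and reveals an amount $t\ge0$ of information earns, before costs,
\[
G_i(t)=\Bigl(\frac12+\beta t\Bigr)\Pb(w_i\ge t).
\]

\begin{assumption}\label{ass:cap}
Each $G_i$ has a unique maximizer $t_i^*$, with $G_i(t_i^*)\ne c_i$. Moreover, $t_i^*\le\MI(Z;X_i\mid X_{-i})$.
\end{assumption}

The first sentence excludes ties. The second holds when users care enough about privacy, provided no platform's data are redundant. For example, with a single type and Gaussian signals of equal precision $q$, it is enough that $\alpha\ge K+1/q$. Define
\[
E^*=\{i:G_i(t_i^*)>c_i\},\qquad S^*(w)=\{i\in E^*:w_i\ge t_i^*\}.
\]

\begin{theorem}\label{thm:unique}
Suppose Assumptions \ref{ass:aff} and \ref{ass:cap} hold. A pure $\eps$-equilibrium exists for every $\eps>0$. Along every sequence of pure or mixed $\eps$-equilibria with $\eps\to0$:
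\begin{itemize}
\item with probability tending to one, the entrants are $E^*$ and type $w$ joins $S^*(w)$;
\item the utility of platform $i$ tends to $(G_i(t_i^*)-c_i)^+$;
\item the utility of each type $w$ tends to $\sum_{i\in E^*}(w_i-t_i^*)^+$;
\item the utility of the buyer tends to zero.
\end{itemize}
\end{theorem}

In the limit, the presence of rivals has no effect on a platform's entry, customers or profit. The reason is that a platform can fix the privacy cost of its service on its own.

\begin{lemma}\label{lem:fixed}
Let $0<\eta<t\le\MI(Z;X_i\mid X_{-i})$. Platform $i$ has a mechanism such that $t-\eta\le\Delta_i(T)<t$ for every set $T$ of rivals and all mechanisms they may use.
\end{lemma}

This mechanism releases a hash that is short enough to be nearly independent of everything the rivals know, but is still informative about $Z^n$. It guarantees the monopoly profit. The rest of the proof shows that no platform can earn more, and that equality forces revealed information to be additive on the sets that users join.

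\section{Equilibrium Characterization with General Data}\label{sec:general}

We return to the measure \eqref{eq:info} and drop conditional independence. The raw data may be substitutes, complements, or neither.

\begin{assumption}\label{ass:link}
Each $X_i$ takes finitely many values, and the platforms can be numbered so that $\MI(X_j;X_{j-1}\mid X_{[j-2]})>0$ for $j=2,\dots,K$.
\end{assumption}

For given alphabets with at least two letters each, this fails only on a closed null set of distributions. Let $V_k=V(Z;X_{[k]})$, with $V_0=0$.

\begin{theorem}\label{thm:general}
Suppose Assumption \ref{ass:link} holds, $\alpha V_K<1/2$, and $c_i\le1/2$ for all $i$. For every $\eps>0$ there is a pure $\eps$-equilibrium in which the user joins all platforms and
\[
\cI([K])\ge V_K-\eps,\qquad p_k\ge\beta(V_k-V_{k-1})-\eps\ \text{ for all }k,\qquad \Ub\le\eps .
\]
\end{theorem}

The conditions on $\alpha$ and $c_i$ only ensure entry and participation. The theorem therefore also applies to brokers who already hold their data, with coordinates read as the records of different people.

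In the equilibrium, each platform compresses its data as far as is possible for a buyer who has the data of its predecessors. A missing message then makes all later ones useless. Unlike Theorem~\ref{thm:gauss}(a), this result uses a particular continuation rule.

\section{Regulation}\label{sec:reg}

We return to the Gaussian market with a single type of user. Let $d_i=(c_i-1/2)^+$ be the revenue that platform $i$ needs from data sales, and put
\[
\cU^*=\sum_{i=1}^K\Bigl(\frac12-\frac\alpha\beta\,d_i\Bigr)^+ .
\]
We adapt the minimum privacy mandate of FJMM as follows.

\begin{definition}[Noise mandate]
A noise mandate sets $\bar q_i\in[0,q_i]$ for each $i$. Platform $i$ must add Gaussian noise to each coordinate so that its precision is $\bar q_i$, and may apply any mechanism to the result. The choice $\bar q_i=0$ is a ban.
\end{definition}

\begin{theorem}\label{thm:reg}
Consider any distribution over outcomes, induced by any regulation, in which the only transfers are payments from the buyer to the platforms. If the buyer and all platforms have nonnegative expected utility, then $\Uu\le\cU^*$.

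Conversely, suppose $q_i(2\alpha-K)\ge1$ for all $i$. For every $\eps>0$ there are a noise mandate and a pure $\eps$-equilibrium of the regulated market in which the buyer and all platforms have nonnegative utility and $\Uu\ge\cU^*-\eps$.
\end{theorem}

The mandate bans sales by platforms that do not need the revenue, as FJMM recommend. It also excludes platforms with $d_i\ge\beta v$. Every other platform may reveal just enough to cover its cost. Its success depends on the platforms' being allowed to encode.

\begin{proposition}\label{prop:noise}
Fix $q>0$ and $\kappa\in(0,1)$. Consider $K$ platforms with precision $q$ and cost $1/2+\kappa\beta v$, and let $2\alpha=K+1/q$. Suppose platforms can only add Gaussian noise. Then under any mandate, every pure profile in which all entrants break even satisfies
\[
\frac{\Uu}{\cU^*}\le\frac{1-\kappa}{4\kappa}+o(1)\qquad\text{as }K\to\infty .
\]
\end{proposition}

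The bound tends to zero as $\kappa\to1$, although Theorem~\ref{thm:reg} applies to these markets.

It also matters that the mandate constrains the input of the mechanism. With $\Lambda(s)=\one\{s=m\}$ in Theorem~\ref{thm:shape}, each of two or more platforms reveals almost nothing on its own, while together they reveal almost everything. Caps on the stand-alone values $\cI(\{i\})$ therefore do not limit the user's total loss.

\section{Conclusion}\label{sec:conc}

When datasets are large, their sellers can choose whether they are substitutes. The surplus that overlap appears to guarantee to data buyers can then be removed without any pooling of data. Under the conditions of Theorem~\ref{thm:unique}, it is removed in every equilibrium. Without regulation the gain can go entirely to the platforms, and a suitable mandate passes it to the user.

Our results have limits. They use independent coordinates, long blocks, and a buyer who can decode without computational cost. We have not determined the whole equilibrium set under the variance measure, nor under mutual information when Assumption~\ref{ass:cap} fails. It would also be useful to know how much of the buyer's surplus can be removed with short, efficiently decodable codes.

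\begin{thebibliography}{99}\small
\bibitem[Acemoglu et~al.(2022)]{acemoglu} D.~Acemoglu, A.~Makhdoumi, A.~Malekian, and A.~Ozdaglar. Too much data: Prices and inefficiencies in data markets. \emph{American Economic Journal: Microeconomics}, 14(4), 2022.
\bibitem[Babaioff et~al.(2014)]{bnp} M.~Babaioff, N.~Nisan, and R.~Paes Leme. Price competition in online combinatorial markets. In \emph{WWW}, 2014. arXiv:1401.1559.
\bibitem[Bennett et~al.(1995)]{bennett} C.~Bennett, G.~Brassard, C.~Cr\'epeau, and U.~Maurer. Generalized privacy amplification. \emph{IEEE Transactions on Information Theory}, 41(6), 1995.
\bibitem[Bergemann et~al.(2022)]{bergemann} D.~Bergemann, A.~Bonatti, and T.~Gan. The economics of social data. \emph{RAND Journal of Economics}, 53(2), 2022.
\bibitem[Bernheim and Whinston(1998)]{bernheim} B.~D. Bernheim and M.~Whinston. Exclusive dealing. \emph{Journal of Political Economy}, 106(1), 1998.
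\bibitem[B\"orgers et~al.(2013)]{borgers} T.~B\"orgers, A.~Hernando-Veciana, and D.~Kr\"ahmer. When are signals complements or substitutes? \emph{Journal of Economic Theory}, 148(1), 2013.
\bibitem[Chen and Waggoner(2016)]{chen} Y.~Chen and B.~Waggoner. Informational substitutes. In \emph{FOCS}, 2016.
\bibitem[Cover(1975)]{cover} T.~Cover. A proof of the data compression theorem of Slepian and Wolf for ergodic sources. \emph{IEEE Transactions on Information Theory}, 21(2), 1975.
\bibitem[Dasaratha et~al.(2025)]{dasaratha} K.~Dasaratha, J.~Ortner, and C.~Zhu. Markets for models. arXiv:2503.02946, 2025.
\bibitem[Eilat et~al.(2021)]{eilat} R.~Eilat, K.~Eliaz, and X.~Mu. Bayesian privacy. \emph{Theoretical Economics}, 16(4), 2021.
\bibitem[Fallah et~al.(2024)]{fjmm} A.~Fallah, M.~I. Jordan, A.~Makhdoumi, and A.~Malekian. On three-layer data markets. arXiv:2402.09697, 2024. Version of November 2025.
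\bibitem[Fortuin et~al.(1971)]{fkg} C.~Fortuin, P.~Kasteleyn, and J.~Ginibre. Correlation inequalities on some partially ordered sets. \emph{Communications in Mathematical Physics}, 22, 1971.
\bibitem[Gu et~al.(2022)]{gu} Y.~Gu, L.~Madio, and C.~Reggiani. Data brokers co-opetition. \emph{Oxford Economic Papers}, 74(3), 2022.
\bibitem[Ichihashi(2021)]{ichihashi} S.~Ichihashi. Competing data intermediaries. \emph{RAND Journal of Economics}, 52(3), 2021.
\bibitem[Myerson(1981)]{myerson} R.~Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1), 1981.
\bibitem[Pradhan et~al.(2004)]{pradhan} S.~Pradhan, R.~Puri, and K.~Ramchandran. $n$-channel symmetric multiple descriptions, Part I: $(n,k)$ source-channel erasure codes. \emph{IEEE Transactions on Information Theory}, 50(1), 2004.
\bibitem[Shamir(1979)]{shamir} A.~Shamir. How to share a secret. \emph{Communications of the ACM}, 22(11), 1979.
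\bibitem[Slepian and Wolf(1973)]{slepian} D.~Slepian and J.~Wolf. Noiseless coding of correlated information sources. \emph{IEEE Transactions on Information Theory}, 19(4), 1973.
\bibitem[Yassaee et~al.(2014)]{yassaee} M.~Yassaee, M.~Aref, and A.~Gohari. Achievability proof via output statistics of random binning. \emph{IEEE Transactions on Information Theory}, 60(11), 2014.
\end{thebibliography}

\appendix
\section{Missing Proofs}

We use two continuity properties of $V$.

\emph{Quantization.} If finite-valued functions $\hat Y$ of $Y$ increase to generate $Y$, then $V(Z;\hat Y)\to V(Z;Y)$. This is martingale convergence, applied to the conditional mean of $Z$ or to the conditional loss of each action.

\emph{Total variation.} If the laws of $(Z,Y)$ and $(Z,Y')$ are within $\tau$ in total variation, then $|V(Z;Y)-V(Z;Y')|\le\omega(\tau)$. Here $\omega$ depends only on the law of $Z$ and the loss, and $\omega(\tau)\to0$ as $\tau\to0$. This is immediate for a bounded loss. For squared error, truncate $Z$ to a bounded $Z'$. This changes every minimal root mean squared error by at most $\|Z-Z'\|_2$, and reduces the claim to the bounded case.

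\subsection*{Proof of Lemma \ref{lem:hash}}

Let $M_j=\lceil e^{nR_j}\rceil$, $M_T=\prod_{j\in T}M_j$ and $M=M_{[m]}$. Let $\delta>0$ be smaller than the slack in every assumed inequality. Below, $u=(u_j)_j$ is a tuple of sequences and $w$ is the value of $W^n$.

(a) Call $u$ \emph{heavy} if $\Pb(u_T\mid u_{[m]\setminus T},w)\ge e^{-n(R(T)-\delta)}$ for all nonempty $T$. By the law of large numbers, the true tuple is heavy with probability tending to one. At most $e^{n(R(T)-\delta)}$ heavy tuples differ from it in exactly the components $T$. Each of them has the same hash values with probability $1/M_T$. So with probability $1-o(1)-2^me^{-n\delta}$, the true tuple is the only heavy one consistent with the hashes.

(b) Condition on $W^n$ and on the entire $\nu$th coordinate. Each $h_j$ restricts to a uniformly random function of the other $n-1$ coordinates, over which $u$ now ranges. Call $u$ \emph{light} if $\Pb(u_T\mid w)\le e^{-n(R(T)+\delta)}$ for all nonempty $T$. Let $\lambda$ be the conditional law restricted to light tuples. Its total mass $|\lambda|$ tends to one in expectation, by the law of large numbers.

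For a fixed $b$, the variable $\lambda(h^{-1}(b))$ has mean $|\lambda|/M$ over the choice of $h$. Two tuples that agree in exactly the components $T$ are both mapped to $b$ with probability $M_T/M^2$. For $T=\emptyset$ the two events are independent. For $T\neq\emptyset$, such pairs have $\lambda\otimes\lambda$-mass at most $e^{-n(R(T)+\delta)}$. Hence
\[
\operatorname{Var}\lambda(h^{-1}(b))\le M^{-2}\sum_{T\ne\emptyset}M_T\,e^{-n(R(T)+\delta)}\le M^{-2}4^me^{-n\delta}.
\]
It follows that $\Ex\sum_b\bigl|\lambda(h^{-1}(b))-|\lambda|/M\bigr|\le2^me^{-n\delta/2}$. Restoring the discarded mass and averaging over the conditioning proves the claim. $\blacksquare$

\subsection*{Proof of Theorem \ref{thm:shape}}

By quantization we may assume that the samples $U_1,\dots,U_m$ take finitely many values. If $U_1$ is independent of $Z$, then $f=0$ and constant messages suffice. Otherwise $U_1$ and $U_2$ are dependent, because the covariance of $\one\{U_1=u\}$ and $\one\{U_2=u\}$ is the variance of $\Pb(U_1=u\mid Z)$.

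Let $H_s=H(U_1,\dots,U_s)$. By exchangeability, the increments $H_s-H_{s-1}$ are nonincreasing, and the second is strictly smaller than the first. So $H_s/s$ is strictly decreasing. For $k\in[m]$, choose a rate $R$ with
\[
\frac{H_k}k<R<\frac{H_{k-1}}{k-1},
\]
omitting the upper bound when $k=1$. In the \emph{threshold-$k$ code}, each of the $m$ sequences $U_j^n$ is hashed separately at rate $R$ by its owner. Consider a set of $s$ samples and $1\le j\le s$.
\begin{itemize}
\item If $s\ge k$, any $j$ of them have conditional entropy $H_s-H_{s-j}\le jH_s/s<jR$ given the other $s-j$. By Lemma~\ref{lem:hash}(a), their hashes have value tending to $f(s)$ on each coordinate.
\item If $s<k$, any $j$ of them have entropy $H_j\ge jH_{k-1}/(k-1)>jR$. By Lemma~\ref{lem:hash}(b), their hashes have value tending to zero.
\end{itemize}

Since $f(0)=0$, we may set $\Lambda(0)=0$, and by approximation we may assume that $\Lambda$ is rational. Let a block consist of several segments of length $n$. Use the threshold-$k$ code on a fraction $\Lambda(k)-\Lambda(k-1)$ of the segments, and send nothing on those that remain. Segments are independent, so their values average. As $n\to\infty$, a set of platforms with $s$ samples has revealed information tending to $\Lambda(s)f(s)$. $\blacksquare$

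\subsection*{Proof of Corollary \ref{cor:add}}

Let $q_i'=r_i/(1-\bar r)\le q_i$. For a small $\eta>0$, let $m_i=\lfloor q_i'/\eta\rfloor$. A platform with $m_i=0$ sends nothing. Any other platform lowers its precision to $q_i'$ and then to $m_i\eta$, obtaining a signal $X_i'$. It draws independent $\xi_1,\dots,\xi_{m_i}\sim\mathcal N(0,1/\eta)$, with average $\bar\xi$, and forms the samples $X_i'+\xi_j-\bar\xi$.

Given $Z$, the samples of all platforms are i.i.d.\ $\mathcal N(Z,1/\eta)$, so $f(s)=s\eta/(1+s\eta)$. Apply Theorem~\ref{thm:shape} with $\Lambda(s)=(1+s\eta)/(1+m\eta)$. As $\eta\to0$,
\[
\Lambda(m(S))f(m(S))=\frac{m(S)\eta}{1+m\eta}\longrightarrow\frac{q'(S)}{1+q'([K])}=r(S).\qquad\blacksquare
\]

\subsection*{Proof of Lemma \ref{lem:price}}

The second inequality is the constraint for $T=\{i\}$ in \eqref{eq:poly}. The third holds because the user could leave $i$. By maximality, the constraint is tight for some $T\ni i$. Subtracting the constraint for $T\setminus\{i\}$ gives $p_i\ge\beta\Delta_i(S\setminus T)$, which proves the first inequality. If $\cI$ is submodular, the vector $(\beta\Delta_i(S\setminus\{i\}))_{i\in S}$ lies in \eqref{eq:poly}, so it is the only maximal element. $\blacksquare$

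\subsection*{Proof of Theorem \ref{thm:gauss}}

We begin with a lemma in which zero precisions are allowed. For $E\subseteq[K]$, the system
\begin{equation}\label{eq:fix}
r_i=\min\{v,\ q_i(1-r(E))\},\qquad i\in E,
\end{equation}
has a solution with $r(E)\in[0,1)$, by the intermediate value theorem applied to its sum.

\begin{lemma}\label{lem:addeq}
Let $r$ solve \eqref{eq:fix} and let $\eps>0$. There are mechanisms for $E$ such that, if exactly these platforms enter, the following hold under every continuation rule. The user joins all of $E$, and $\cI(E)\le r(E)$. Each $i\in E$ is paid at least $\beta r_i-\eps$, and is paid at most $\beta r_i+\eps$ after any deviation of its own.
\end{lemma}

\emph{Proof.} Apply Corollary~\ref{cor:add} to the platforms in $E$ and the vector $(1-\delta)r$, with accuracy $\eta<\delta v/2$. Each $\Delta_i(T)$ is within $2\eta$ of $(1-\delta)r_i$, and so is below $v$. Hence the user joins all of $E$. For small $\delta$, Lemma~\ref{lem:price} gives the lower bound on payments. Each message is computed from a signal of precision at most $r_i/(1-r(E))$, which gives $\cI(E)\le r(E)$.

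Consider a deviation by $i$. If $r_i=v$, the bound follows from Lemma~\ref{lem:price}. Otherwise $q_i=r_i/(1-r(E))$, so the new revealed information $\cI'$ still satisfies $\cI'(E)\le r(E)$. Suppose the user now joins $S\ni i$. She weakly prefers $S$ to $E$, so
\[
\cI'(S)\le\cI'(E)-|E\setminus S|\,v\le r(S).
\]
Also $\cI'(S\setminus\{i\})\ge(1-\delta)r(S\setminus\{i\})-\eta$. By Lemma~\ref{lem:price}, $i$ is paid at most $\beta(r_i+\delta+\eta)$. $\blacksquare$

\paragraph*{Parts (a) and (c).} For (a), let $E=\{i:\pi_i^*>0\}$. The hypothesis says that $q_i(1-Kv)\ge v$, so $r_i=v$ solves \eqref{eq:fix}. Lemma~\ref{lem:addeq} gives $\cU_i\ge\pi_i^*-\eps$ for all $i$, and no deviation gives more than $\pi_i^*$. Since $\Uu$ and $\Ub$ are nonnegative, \eqref{eq:account} bounds both by a constant times $\eps$.

For (c), apply Lemma~\ref{lem:addeq} with $E=[K]$. All platforms have nonnegative utility, no deviation gains more than $2\eps$, and $\Ub\le K\eps$. Rescaling $\eps$ completes both parts.

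\paragraph*{Part (b).} Fix an $\eps$-equilibrium. For the realized profile, let $u=\max_{S\subseteq E}(|S|v-\cI(S))\ge0$, so that $\Uu=\alpha\,\Ex u$. Fix a platform $i$ and $s\in(0,v)$, and let $t=v-s$. We claim that
\begin{equation}\label{eq:claim}
\cU_i+\eps\ge\Bigl(\frac12+\beta t\Bigr)\Pb(u<s)-c_i .
\end{equation}

\emph{Step 1: the value of unlocked data.} For $x\in[0,1]$ define
\[
F(x)=1-\frac{1-x}{1+q_i(1-x)}=x+\frac{q_i(1-x)^2}{1+q_i(1-x)} .
\]
The function $F$ is increasing and $F(x)-x$ is decreasing. The hypothesis says that $F(x)-x\ge v$ at $x=(K-1)v$. Therefore
\begin{equation}\label{eq:F}
F(x)\ge x+v\qquad\text{for }0\le x\le(K-1)v .
\end{equation}
Choose $0<\eta<\min\{s/3,\sqrt t\}$ and a finite-valued function $\hat X$ of $X_i$ with $\|\hat X-X_i\|_2\le\eta$.

Let $T$ be a set of rival entrants and let $D=1-\cI(T)$. Estimate $Z_\nu$ by $(1-\theta)\Ex[Z_\nu\mid Y_T]+\theta X_{i,\nu}$, where $\theta=q_iD/(1+q_iD)$. The noise in $X_i$ is independent of $(Z_\nu,Y_T)$. The mean squared error, averaged over $\nu$, is therefore
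\[
(1-\theta)^2D+\theta^2/q_i=1-F(\cI(T)).
\]
Replacing $X_i$ by $\hat X$ adds at most $2\eta+\eta^2\le3\eta$. So $Y_T$ and the sequence $\hat X^n$ together are worth at least $F(\cI(T))-3\eta$ per coordinate. In particular, $V(Z;\hat X)\ge v-3\eta>t$.

\emph{Step 2: the deviation.} Let $0<\delta<H(\hat X)$, and take block length $n=N!$. With probability $t/V(Z;\hat X)$, platform $i$ sends $\hat X^n$. Otherwise it sends a hash of $\hat X^n$ of rate $H(\hat X)-\delta$. Write $\cI'$ for revealed information after this deviation. By Lemma~\ref{lem:hash}(b), $\cI'(\{i\})\to t$ as $N\to\infty$.

\emph{Step 3: any rival unlocks the hash.} Fix a realized profile with $u<s-3\eta$. Let $\ell$ be the least common multiple of the rivals' block lengths. Every nonempty set $T$ of rival entrants has $\cI(T)\ge|T|v-u>t$. So for some $\nu\le\ell$, the variable $\Ex[X_{i,\nu}\mid Y_T]=\Ex[Z_\nu\mid Y_T]$ has standard deviation above $\sqrt t>\eta$. Hence $\Ex[\hat X_\nu\mid Y_T]$ is not constant, and $\MI(\hat X^\ell;Y_T)>0$.

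Let $\delta_0>0$ be the minimum of $\MI(\hat X^\ell;Y_T)/\ell$ over these sets $T$, with $\delta_0=\infty$ if there are none. Suppose $\delta<\delta_0$. Apply Lemma~\ref{lem:hash}(a), treating blocks of length $\ell$ as letters. It shows that $\hat X^n$ can be recovered from the hash and $Y_T$ with probability tending to one. By Step 1 and \eqref{eq:F},
\[
\liminf_{N\to\infty}\cI'(T\cup\{i\})\ge F(|T|v-u)-3\eta\ge(|T|+1)v-u-3\eta .
\]

\emph{Step 4: the user's response.} Measured in units of $\alpha$, her utility from $\{i\}$ tends to $s$. Sets without $i$ give her at most $u<s$. Sets that contain $i$ and a rival give her at most $u+3\eta+o(1)$, which is eventually smaller than her utility from $\{i\}$. So for large $N$ she joins only $i$, which is paid $\beta\cI'(\{i\})\to\beta t$. Payoffs before costs are nonnegative, so Fatou's lemma gives
\[
\cU_i+\eps\ge\Bigl(\frac12+\beta t\Bigr)\Pb(u<s-3\eta,\ \delta<\delta_0)-c_i .
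\]
Letting $\delta\to0$ and then $\eta\to0$ proves \eqref{eq:claim}.

\emph{Step 5: conclusion.} Platform $i$ can also obtain $0$ by staying out, and $1/2-c_i$ by sending a constant message.

In a pure equilibrium, let $s\downarrow u$ in \eqref{eq:claim} if $u<v$, and use the constant message if $u\ge v$. In either case $\cU_i\ge\pi_i^*-\beta u-\eps$. Then \eqref{eq:account} gives $\Ub\le(K-1)\beta u+K\eps$.

In a mixed equilibrium, Markov's inequality and \eqref{eq:claim} give
\[
\cU_i\ge\pi_i^*-\beta s-\Bigl(\frac12+\beta v\Bigr)\frac{\Ex u}s-\eps
\]
for $0<s<v$. The constant message gives the same bound for $s\ge v$. Optimizing over $s>0$ and using \eqref{eq:account} yields $\Ub\le C\sqrt{\Uu}+K\eps$. $\blacksquare$

\subsection*{Proof of Lemma \ref{lem:fixed}}

Messages are conditionally independent given $Z^n$, so for all mechanisms
\begin{equation}\label{eq:mi}
n\,\Delta_i(T)=\MI(Z^n;Y_i)-\MI(Y_i;Y_T),\qquad 0\le\MI(Y_i;Y_T)\le\MI(Y_i;X_{-i}^n).
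\end{equation}
Let $t'=t-\eta/2$. Choose a finite-valued function $\hat X$ of $X_i$ such that
\[
J:=\MI(Z;\hat X\mid X_{-i})=H(\hat X\mid X_{-i})-H(\hat X\mid Z)\ge t' .
\]
For $0<\delta<J$, let $Y=(h,B)$ be a hash of $\hat X^n$ of rate $R=H(\hat X\mid X_{-i})-\delta$.

Apply Lemma~\ref{lem:hash}(b) with $W=X_{-i}$. A law within total variation $\tau$ of the uniform law on $M$ points has entropy at least $(1-\tau)\log M-\log2$. Hence both $H(B\mid h,X_{-i}^n)$ and $H(B\mid h)$ equal $nR+o(n)$, and $\MI(Y;X_{-i}^n)=o(n)$. Moreover,
\begin{align*}
\MI(Z^n;Y)&=H(B\mid h)-H(B\mid h,Z^n)\ge nR-nH(\hat X\mid Z)-o(n)=n(J-\delta)-o(n),\\
\MI(Z^n;Y)&=\MI(Y;X_{-i}^n)+\MI(Z^n;Y\mid X_{-i}^n)\le nJ+o(n).
\end{align*}
These quantities add over independent blocks. By \eqref{eq:mi}, $\Delta_i(T)$ is therefore within $\delta+o(1)$ of $J$, uniformly over $T$ and the rivals' mechanisms. Sending $Y$ with probability $t'/J$, and a blank otherwise, multiplies every $\Delta_i(T)$ by $t'/J$. Taking $\delta$ small and $n$ large completes the proof. $\blacksquare$

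\subsection*{Proof of Theorem \ref{thm:unique}}

By \eqref{eq:mi}, $\cI$ is submodular under every profile. As in Lemma~\ref{lem:price}, the price equilibrium is then $p_i=\beta\Delta_i(S\setminus\{i\})$. We call a platform's payoff before costs its \emph{revenue}. The proof uses two lemmas, the first of which adapts the argument of \citet{myerson}.

\begin{lemma}\label{lem:upper}
Fix $E$, a nondecreasing submodular $\cI$ on $E$, and a possibly random optimal choice $S$ for each type. The expected revenue of $i\in E$ is at most $G_i(t_i^*)$. If equality holds, then almost surely $i\in S$ exactly when $w_i\ge t_i^*$.
\end{lemma}

\emph{Proof.} With maxima over $T\subseteq E\setminus\{i\}$, define
\[
\phi_0(w)=\max_T\,[w(T)-\cI(T)],\qquad \phi_1(w)=\max_T\,[w(T)-\cI(T\cup\{i\})],\qquad \tau=\phi_0-\phi_1\ge0 .
\]
If $i\in S$, then $S\setminus\{i\}$ attains $\phi_1$, and so $w_i\ge\tau\ge\Delta_i(S\setminus\{i\})$. The revenue is therefore at most $(1/2+\beta\tau)\one\{\tau\le w_i\}$.

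The function $\tau$ is nonincreasing. To see this, let $w\le w'$, let $A$ attain $\phi_0(w')$, and let $B$ attain $\phi_1(w)$. By submodularity,
\begin{align*}
\phi_0(w)+\phi_1(w')&\ge w(A\cap B)+w'(A\cup B)-\cI(A\cap B)-\cI(A\cup B\cup\{i\})\\
&\ge w'(A)+w(B)-\cI(A)-\cI(B\cup\{i\})=\phi_0(w')+\phi_1(w).
\end{align*}

Let $y_1<\dots<y_L$ be the possible values of $w_i$; one of them is $t_i^*$. Under an affiliated law on a finite distributive lattice, increasing functions are nonnegatively correlated \citep{fkg}. Apply this to $\mu$ conditioned on $w_i\in\{y_l,y_{l+1}\}$. It shows that $\Pb(\tau\le x\mid w_i=y_l)$ is nondecreasing in $l$ for every $x$.

Put $a_0=0$ and $a_l=\Pb(\tau\le y_l\mid w_i=y_l)$. Then $a_l$ is nondecreasing, and $\Pb(\tau\le x\mid w_i=y_l)\ge a_k$ whenever $k\le l$ and $x\ge y_k$. Integrating by parts,
\begin{align*}
\Ex\Bigl[\Bigl(\frac12+\beta\tau\Bigr)\one\{\tau\le y_l\}\Bigm|w_i=y_l\Bigr]
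&=\Bigl(\frac12+\beta y_l\Bigr)a_l-\beta\int_0^{y_l}\Pb(\tau\le x\mid w_i=y_l)\,dx\\
&\le\sum_{k\le l}(a_k-a_{k-1})\Bigl(\frac12+\beta y_k\Bigr).
\end{align*}
Averaging over $l$ bounds the expected revenue by $\sum_k(a_k-a_{k-1})G_i(y_k)\le G_i(t_i^*)$. Since the maximizer is unique, equality requires $a_l=\one\{y_l\ge t_i^*\}$. It also requires $i\in S$ almost surely on $\{\tau\le w_i\}$. $\blacksquare$

\begin{lemma}\label{lem:chain}
Let $\cI$ be a set function on $E^*$ with $\cI(\emptyset)=0$. If $S^*(w)$ is optimal for every type $w$ in the support of $\mu$, then $\cI(S^*(w))\le t^*(S^*(w))$ for every such $w$.
\end{lemma}

\emph{Proof.} The support of $\mu$ is a lattice, and $S^*$ maps joins to unions and meets to intersections. Let $\mathcal F$ consist of its values and the empty set. We use induction on $S\in\mathcal F$, the case $S=\emptyset$ being trivial. Let $w$ be the least type with $S^*(w)=S$. Let $S'$ be a maximal member of $\mathcal F$ strictly contained in $S$.

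We claim that $w_j=t_j^*$ for each $j\in S\setminus S'$. Take a type whose $j$th entry is $t_j^*$, and let $x$ be its meet with $w$. If $S'\ne\emptyset$, replace $x$ by its join with a type $w'$ that has $S^*(w')=S'$; note that $w_j'<t_j^*$. In either case $x_j=t_j^*$ and $S'\cup\{j\}\subseteq S^*(x)\subseteq S$. Maximality of $S'$ gives $S^*(x)=S$. Hence $w\le x$, which proves the claim.

Type $w$ weakly prefers $S$ to $S'$. So $\cI(S)\le\cI(S')+t^*(S\setminus S')\le t^*(S)$. $\blacksquare$

\paragraph*{Existence.} Suppose $i$ uses Lemma~\ref{lem:fixed} with $t=t_i^*$. Every type with $w_i\ge t_i^*$ then joins it. Its expected revenue is at least $G_i(t_i^*)-\beta\eta$, whatever the rivals do. Let the platforms in $E^*$ play in this way, with $\beta\eta\le\eps$, and let the others stay out. By Lemma~\ref{lem:upper}, this is an $\eps$-equilibrium.

\paragraph*{Uniqueness.} The same deviation shows that every $\eps$-equilibrium has $\cU_i\ge(G_i(t_i^*)-c_i)^+-\eps$. Take a sequence of $\eps$-equilibria with $\eps\to0$. Revealed information is bounded by $\sum_i\MI(Z;X_i)$, so $(E,\cI,w,S)$ takes values in a compact set. It suffices to prove the claims for every weak limit of its law, since payoffs are continuous functions of this tuple.

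In such a limit, $(E,\cI)$ is independent of $w$, the function $\cI$ is nondecreasing and submodular, and $S$ is optimal for $w$. Platform $i$ has expected payoff at least $(G_i(t_i^*)-c_i)^+$. By Lemma~\ref{lem:upper}, its expected payoff given $(E,\cI)$ is at most $(G_i(t_i^*)-c_i)\one\{i\in E\}$. Since $G_i(t_i^*)\ne c_i$, we have $E=E^*$ almost surely, and equality holds in Lemma~\ref{lem:upper} for all $i\in E^*$. Thus $S=S^*(w)$ almost surely, and expected total payments are $\beta\,\Ex\,t^*(S)$.

The buyer's expected utility is therefore $\beta\,\Ex[\cI(S)-t^*(S)]$. It is nonnegative, while Lemma~\ref{lem:chain} gives $\cI(S)\le t^*(S)$ almost surely. So $\cI(S)=t^*(S)$ almost surely. The buyer gets zero, and type $w$ gets $\sum_{i\in E^*}(w_i-t_i^*)^+$. $\blacksquare$

\subsection*{Proof of Theorem \ref{thm:general}}

Since $\alpha V_K<1/2$, the user joins every entrant under any profile. Since $c_i\le1/2$, staying out is never a profitable deviation. We need only compare payments.

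\paragraph*{The mechanisms.} Choose $\delta>0$ such that $K\delta$ is smaller than every mutual information in Assumption~\ref{ass:link}. Platform $j$ sends a hash of $X_j^n$ of rate
\[
R_j=H(X_j\mid X_{[j-1]})+\delta .
\]
Fix $\eta>0$. Applying Lemma~\ref{lem:hash}(a) to one platform at a time, we have for large $n$
\begin{equation}\label{eq:prefix}
V_j-\eta\le\cI([j])\le V_j\qquad\text{for all }j .
\end{equation}
Next fix $j$ and a nonempty $T\subseteq\{j+1,\dots,K\}$, and let $l=\min T$. Since $[j-1]\subseteq[l-2]$, the chain rule gives
\[
H(X_T\mid X_{[j-1]})\ge\sum_{i\in T}H(X_i\mid X_{[i-1]})+\MI(X_l;X_{l-1}\mid X_{[l-2]})>R(T).
\]
So Lemma~\ref{lem:hash}(b) applies with $W=X_{[j-1]}$. For large $n$ it yields the following property, for every $j$ and every $\nu\le n$:
\begin{itemize}
\item[($*$)] For any randomized function of $X_{[j-1]}^n$, adding the messages of platforms $j+1,\dots,K$ raises its value for $Z_\nu$ by at most $\eta$.
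\end{itemize}

\paragraph*{Deviations.} Suppose platform $k$ switches to an arbitrary mechanism, and let $\cI'$ be the resulting revealed information. Its message may span several of the rivals' blocks. To handle this, define $\cI^+(S)$ for $S\ni k$ as in \eqref{eq:info}, with one change. When deciding on coordinate $\nu$, the buyer also sees all messages of platforms other than $k$ on the length-$n$ blocks that do not contain $\nu$. Then $\cI^+$ is nondecreasing, $\cI'\le\cI^+$, and $\cI'([K])=\cI^+([K])$.

Blocks are independent. So for $j>k$, what the buyer sees in $\cI^+([j-1])$ is a randomized function of the data of $[j-1]$ on the block that contains $\nu$. Hence $\cI^+([k])\le V_k$, and ($*$) gives
\begin{equation}\label{eq:gap}
\cI'([K]\setminus\{j\})\le\cI^+([j-1])+\eta\qquad\text{for }j>k .
\end{equation}
Define $\underline p_j=\beta\bigl(\cI^+([j])-\cI^+([j-1])-\eta\bigr)^+$ for $j>k$, and $\underline p_j=0$ for $j\le k$. This vector lies in \eqref{eq:poly} for $\cI'$. Indeed, suppose $\underline p(T)>0$, and let $j$ be the least element of $T$ with $\underline p_j>0$. Telescoping and \eqref{eq:gap} give
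\[
\underline p(T)\le\beta\bigl(\cI'([K])-\cI^+([j-1])-\eta\bigr)\le\beta\bigl(\cI'([K])-\cI'([K]\setminus T)\bigr).
\]
Let the continuation rule select a price equilibrium $p'\ge\underline p$. The constraint for $T=\{k,\dots,K\}$, together with \eqref{eq:prefix}, gives
\begin{align*}
p_k'&\le\beta\bigl(\cI'([K])-\cI([k-1])\bigr)-\sum_{j>k}\underline p_j\\
&\le\beta\bigl(\cI^+([k])-\cI([k-1])+K\eta\bigr)\le\beta\bigl(V_k-V_{k-1}+(K+1)\eta\bigr).
\end{align*}

\paragraph*{The equilibrium path.} With no deviation, use the same construction with $k=0$ and $\cI^+=\cI'=\cI$. By \eqref{eq:prefix}, it selects prices $p_j\ge\beta(V_j-V_{j-1}-2\eta)$. So no deviation gains more than $\beta(K+3)\eta$, and $\Ub\le2K\beta\eta$. Taking $\eta$ small completes the proof. $\blacksquare$

\subsection*{Proof of Theorem \ref{thm:reg}}

Payments are nonnegative and platform $i$ breaks even, so its expected payment is at least $d_i\Pb(i\in S)$. The buyer also breaks even, so expected revealed information is at least $\sum_id_i\Pb(i\in S)/\beta$. Therefore
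\[
\Uu\le\sum_i\Pb(i\in S)\Bigl(\frac12-\frac\alpha\beta\,d_i\Bigr)\le\cU^* .
\]

For the converse, let $E=\{i:d_i<\beta v\}$. For $i\in E$ put $r_i=(1+\delta)d_i/\beta$, where $\delta>0$ is small enough that $r_i<v$. Ban the platforms outside $E$, and for $i\in E$ set
\[
\bar q_i=\frac{r_i}{1-r(E)}\le\frac v{1-Kv}\le q_i .
\]
The regulated game is the Gaussian market with precisions $\bar q$, and $r$ solves \eqref{eq:fix} for it. Apply Lemma~\ref{lem:addeq} with an error smaller than $\eps/2$ and smaller than every positive $\delta d_i$. All platforms in $E$ break even, and none can gain more than $\eps$. A platform outside $E$ has $c_i>1/2$ and nothing to sell, so it stays out. Finally,
\[
\Uu\ge|E|/2-\alpha\,r(E)\ge\cU^*-K\delta/2 ,
\]
which is at least $\cU^*-\eps$ for small $\delta$. $\blacksquare$

\subsection*{Proof of Proposition \ref{prop:noise}}

Here $\cU^*=K(1-\kappa)/2$. Suppose the user joins $m$ platforms, whose messages have precisions $q_i'$ with sum $Q$. Let $x=Q/(1+Q)$ be the revealed information, and put $\rho=\kappa v$.

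By Lemma~\ref{lem:price}, a platform in $S$ breaks even only if $\cI(S\setminus\{i\})\le x-\rho$. This means that
\[
q_i'\ge\frac1{1-x}-\frac1{1-x+\rho}=\frac\rho{(1-x)(1-x+\rho)} .
\]
Summing over $S$ and using $Q=x/(1-x)$ gives $m\rho\le x(1-x+\rho)$. Hence
\[
\Uu=\alpha\Bigl(\frac{m\rho}\kappa-x\Bigr)\le\frac\alpha\kappa\,x(1-\kappa+\rho-x)\le\frac{\alpha(1-\kappa+\rho)^2}{4\kappa}.
\]
As $K\to\infty$, we have $\rho\to0$ and $\alpha/K\to1/2$, which proves the bound. $\blacksquare$

\end{document}
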